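\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}

\title{A short proof of the uniqueness of intersection forms of fillings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zhou proved that the exact fillings with torsion first Chern class of a
flexibly fillable contact manifold all have the same integral intersection
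form. We give a short proof. For a V-shaped Hamiltonian, the relative
cohomology of the filling is the image of a connecting map between two action
windows, and the cup product is the ordinary pair-of-pants product. One
neck-stretching argument shows that these windows do not depend on the filling.
\end{abstract}

\maketitle

\section{Introduction}

Some contact manifolds determine much of the topology of their exact fillings.
The first examples were the standard spheres, by the theorems of Gromov
\cite{Gromov} and Eliashberg--Floer--McDuff \cite{McDuff}. Oancea--Viterbo
\cite{OV} and Barth--Geiges--Zehmisch \cite{BGZ} extended this to boundaries of
subcritical Weinstein domains. For boundaries of flexible domains, Lazarev
\cite{Lazarev} and Zhou \cite{ZhouVanishing,ZhouADC} used symplectic cohomology
to determine the cohomology groups of fillings, under assumptions on the first
Chern class and the fundamental group. The intersection form of a flexible
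domain need not vanish, and it is not determined by these groups. The purpose
of this note is to give a short proof of the following theorem of Zhou
\cite[Theorem 1.1]{Zhou}.

\begin{theorem}\label{thm:main}
Let $n\ge 3$, and let $(Y^{2n-1},\xi)$ be the boundary of a flexible Weinstein
domain $W^{flex}$, with $c_1^{\Q}(\xi)=0$. For every exact filling $W$ of
$(Y,\xi)$ with $c_1^{\Q}(W)=0$, there is an isomorphism
$H_n(W;\Z)\to H_n(W^{flex};\Z)$ that preserves intersection numbers.
\end{theorem}

Flexibility enters only through asymptotic dynamical convexity (ADC) and the
vanishing of symplectic cohomology. We prove the following statement, in which
$\Psi$ is a trivialization of a power of $\det_{\C}\xi$.

\begin{theorem}\label{thm:general}
Let $(Y,\xi,\Psi)$ be ADC in the sense of Definition \ref{def:ADC}, and let
$W,W'$ be exact fillings over which $\Psi$ extends. If $SH^*(W';\Z)=0$, then
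there is a graded isomorphism $H_*(W;\Z)\to H_*(W';\Z)$ that preserves all
intersection pairings.
\end{theorem}

The proof goes as follows. Take a Hamiltonian $H$ that is a large constant on
$W$, falls to zero further out, and then grows linearly. Its orbits of positive
action compute $H^*(W,Y)$. Fix a level $b$ slightly below the large constant.
If the unit of symplectic cohomology has already died at the slope of $H$,
then multiplying by it shows that
\begin{equation}\label{eqn:idea}
HF^{*-1}_{(-\infty,0]}(2H)\twoheadrightarrow H^*(W,Y)\hookrightarrow HF^*_{(0,b)}(2H),
\end{equation}
and the second map takes cup products to pair-of-pants products. Below the
level $b$, rigid Floer solutions do not enter $W$ once the neck is stretched.
Hence the two outer groups, the composite map and the product are the same for
$W$ and $W'$. The same is then true of $H^*(W,Y)$ and its intersection pairing.

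\subsection{Relation to earlier work}
We know of two earlier proofs. The one in \cite{Zhou} starts from the
uniqueness of the cohomology groups \cite{ZhouADC}. It counts curves with point
constraints on two cycles, expresses these counts through holomorphic
buildings, and inverts a triangular matrix of such counts. It uses the fact
that the Reeb orbits of lowest index are simple. The other proof is due to
Eliashberg, Ganatra and Lazarev \cite{EGL} and covers ADC manifolds, so the
generality of Theorem \ref{thm:general} should be credited to them. We know it
only from the accounts in \cite[\S1]{Zhou} and \cite[\S4]{ZhouQuotient}. It
uses the secondary coproduct on positive symplectic cohomology, an operation
defined by a one-parameter family of Floer problems.

The present proof uses only the Floer differential and the ordinary product.
It needs no constrained or parametrized moduli spaces, no gluing of buildings,
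no limit over contact forms, and no earlier uniqueness theorem for fillings.
Neck-stretching is used once, to show that certain solutions do not exist.

Most of the ingredients are borrowed. V-shaped Hamiltonians were introduced by
Cieliebak--Frauenfelder--Oancea \cite{CFO}, and products on their action
windows were studied by Cieliebak--Oancea \cite[\S10]{CO}.
Cieliebak--Hingston--Oancea \cite{CHO} relate such products to the secondary
coproduct by Poincar\'e duality, so our argument may be viewed as dual to that
of \cite{EGL}. The use of index positivity in neck-stretching goes back to
\cite{BO}, see also \cite{CFO}, \cite[\S9.5]{CO} and \cite{Lazarev}; Uebele
\cite{Uebele} and Zhao \cite{Zhao} applied it to pairs of pants. The way we
transfer the vanishing of the unit from $W'$ to $W$ is Zhou's
\cite[Theorem A]{ZhouADC}. Multiplication by a vanishing unit is a familiar
device in filtered symplectic homology \cite{GS}, and a version of the
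surjection in \eqref{eqn:idea} appears in \cite[\S2.2]{ZhouRFH}. Our
contribution is the observation that \eqref{eqn:idea} recovers the cup product
from data below the action of the filling, where Stokes' theorem keeps a pair
of pants from splitting.

\subsection*{Organization of the paper}
In \S\ref{s2} we state the results that we quote and introduce the Hamiltonian.
The neck-stretching argument is in \S\ref{s3}. Theorems \ref{thm:general} and
\ref{thm:main} are proved in \S\ref{s4}.

\section{Preliminaries on Reeb dynamics and Floer cohomology}\label{s2}

Coefficients are in $\Z$ throughout, and an exact filling is a Liouville
filling.

\subsection{Flexibly fillable contact manifolds}
Let $\Psi$ be a trivialization of $(\det_{\C}\xi)^{\otimes N}$ for some
$N\ge1$. It assigns a Conley--Zehnder index $\mu(\gamma)\in\frac1N\Z$ to every
non-degenerate Reeb orbit: take the index of the sum of $N$ copies of the
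linearized flow in a frame inducing $\Psi$, and divide by $N$. Put
$\deg\gamma=\mu(\gamma)+n-3$. For a filling $W$ we have
$\det_{\C}TW|_Y=\det_{\C}\xi$, so it makes sense to ask that $\Psi$ extend over
$W$.

\begin{definition}\label{def:ADC}
We call $(Y,\xi,\Psi)$ \emph{ADC} if there is a contact form $\alpha_0$ with
the following property. For every $L>0$ there is a contact form
$\alpha=f\alpha_0$, with $0<f\le1$, all of whose Reeb orbits of period at most
$L$ are non-degenerate and have positive degree. We write $\alpha\le\alpha_0$.
\end{definition}

\begin{theorem}\label{thm:flex}
Let $W^{flex}$ be a flexible Weinstein domain of dimension $2n\ge6$ with
boundary $(Y,\xi)$.
\begin{enumerate}
\item \textup{(\cite{BEE,MS})} $SH^*(W^{flex})=0$.
\item \textup{(\cite[Theorems 3.15, 3.17, 3.18]{Lazarev})} If $\Psi$ extends
over $W^{flex}$, then $(Y,\xi,\Psi)$ is ADC.
\end{enumerate}
\end{theorem}

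Lazarev states (2) for $N=1$ and for contractible orbits. His construction
gives the form above, as Zhou also observes \cite[\S2.1, \S3]{Zhou}, and we
recall why. The form $\alpha$ is built one thin handle at a time, and the
orbits of period at most $L$ survive each attachment with the same index. A
subcritical handle of index $j$ adds contractible orbits inside the handle, of
index at least $n+1-j$; these indices do not involve $\Psi$. A critical handle
attached along $\Lambda$ adds an orbit of index $|c_1|+\dots+|c_m|$ for each
cyclic word $c_1\cdots c_m$ of Reeb chords of $\Lambda$ \cite{BEE}. When
$\Lambda$ is loose, Lazarev first inserts zig-zags. These raise the degrees of
the finitely many chords of length at most $L$ by as much as one wishes, and
the short chords they create have positive degree. All these computations take
place near $\Lambda$ and its chords, and $\Psi$ enters only through the initial
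degrees of those chords. It does not matter whether the initial degrees are
integers, or whether a word is contractible. So every orbit of period at most
$L$ has $\mu>0$, and hence positive degree.

\subsection{Filtered Floer cohomology}
Let $(W,\lambda)$ be an exact filling over which $\Psi$ extends, and let
$\alpha=\lambda|_Y$. The completion $\widehat W$ is the union of $W$ and
$[1,\infty)_r\times Y$, where $\lambda=r\alpha$. For $\rho\ge1$, the set
$\{r\le\rho\}$ is understood to contain $W$. Our Hamiltonians $G$ are affine in
$r$ at infinity, with a positive slope that is not a Reeb period. The action of
a $1$-periodic orbit is
\[
\cA(x)=-\int_{S^1}x^*\lambda+\int_{S^1}G(x)\,dt .
\]
If $G=g(r)$, an orbit at level $r$ has action $g(r)-rg'(r)$. It is either
constant or follows a Reeb orbit of period $|g'(r)|$.

We use all $1$-periodic orbits, contractible or not, graded by $|x|=n-\mu(x)$.
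The differential raises both degree and action. Let $I$ be an interval whose
endpoints are not critical values of $\cA$. Then $CF_I(G)$ is the complex
generated by the orbits with action in $I$, after a small perturbation, which
only needs to make these orbits non-degenerate. Its cohomology is $HF_I(G)$. We
write $HF_{>a}$ for $I=(a,\infty)$ and $HF$ for $I=\R$. The following
properties are standard, see \cite{Viterbo,PSS,Ritter} and
\cite[\S\S2, 5, 10]{CO}.

\begin{enumerate}
\item[(F1)] If $I$ is cut into a lower interval $I_-$ and an upper interval
$I_+$, there is a natural exact sequence
\[
\cdots\to HF^*_{I_+}(G)\to HF^*_{I}(G)\to HF^*_{I_-}(G)
\xrightarrow{\ \partial\ }HF^{*+1}_{I_+}(G)\to\cdots.
\]
\item[(F2)] For $a''\le a+a'$ there is a pair-of-pants product
\[
HF_{>a}(kG)\otimes HF_{>a'}(lG)\to HF_{>a''}((k+l)G).
\]
It commutes with the maps that lower $a$, $a'$ and $a''$.
\item[(F3)] Let $G_\tau$ be an increasing family that is fixed outside a
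compact set. If the endpoints of $I$ are never critical values, then
continuation identifies the groups $HF_I(G_\tau)$, compatibly with (F1) and
(F2).
\item[(F4)] Suppose that $G$ is $C^2$-small on $U=\{r\le\rho\}$, vanishes on a
collar of $\partial U$ in $U$, and is a convex increasing function of $r$
outside $U$. For small $|a|$, Morse theory gives
$HF^*_{>a}(G)=H^*(U,U\cap\{G<a\})$. This identifies (F1) with the sequence of a
triple and (F2) with the cup product.
\item[(F5)] The group $HF(G)$ depends only on the slope $D$ and is denoted
$SH^{<D}(W,\alpha)$. The image of $1\in H^0(W)$ in it is called the unit. The
direct limit as $D\to\infty$ is $SH^*(W)$. If $\alpha\le\alpha_0$, the Viterbo
transfer $SH^{<D}(W,\alpha_0)\to SH^{<D}(W,\alpha)$ preserves the unit. Here
the contact form is changed by moving $\partial W$ inside $\widehat W$.
\end{enumerate}

\subsection{The Hamiltonian}\label{ss:H}
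Fix $D>0$ such that none of $D,2D,\dots,5D$ is a Reeb period. Let $H=F+K$,
where $F$ and $K$ are smooth functions of $r$ with
\begin{align*}
&F=6D\ \text{ for } r\le2, && F'<0\ \text{ for } 2<r<3, && F=0\ \text{ for } r\ge3,\\
&K=0\ \text{ for } r\le4, && K'>0,\ K''\ge0\ \text{ for } r>4, && K'=D\ \text{ for } r\ge5.
\end{align*}
We call $\{r\le2\}$ the \emph{plateau} and $\{3\le r\le4\}$ the \emph{valley}.
Let $T>0$ be a lower bound for the Reeb periods. For $0<\tau\le1$ and
$k\in\{1,\dots,5\}$, the orbits of $k(\tau F+K)$ are:
\begin{itemize}
\item constant orbits on the plateau, of action $6k\tau D$;
\item non-constant orbits in $2<r<3$, of action at least $T$;
\item constant orbits in the valley, of action $0$;
\item non-constant orbits in $4<r<5$, with action in $(-5kD,-T]$.
\end{itemize}
The last bound follows from $0\le K\le(r-4)K'$. In particular $0$ is an
isolated critical value. We therefore allow $0$ as an open or closed endpoint
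of $I$, meaning that this endpoint is moved slightly to the appropriate side.
Finally, fix a number
\[
b\in(5D,6D)
\]
that is not a critical value for any of $H,\dots,5H$.

\begin{lemma}\label{lem:top}
For $k\in\{1,\dots,5\}$ there are isomorphisms
\[
HF^*_{>0}(kH)\cong H^*(W,Y),\qquad HF^*_{\ge0}(kH)\cong H^*(W),\qquad
HF^*_{\{0\}}(kH)\cong H^*(Y).
\]
They identify \textup{(F1)} with the exact sequence of $(W,Y)$, and
\textup{(F2)} with the cup product. The third isomorphism depends only on a
neighborhood of the valley.
\end{lemma}

\begin{proof}
Choose $\tau_0>0$ so that $5\tau_0F$ is $C^2$-small. By the list above, there
is an interval around $0$ that contains no other critical value for
$k(\tau F+K)$, for any $\tau\in[\tau_0,1]$. By (F3) we may replace $kH$ by
$G=k(\tau_0F+K)$. Now apply (F4) with $U=\{r\le4\}$. For small $a>0$ the set
$U\cap\{G<a\}$ is a collar of $\partial U$, and for $a<0$ it is empty.

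The Floer, continuation and Morse trajectories that define the third
isomorphism have both ends in the valley. Their energy tends to zero with the
size of the perturbation, so they stay near the valley. In other words, this is
the usual computation of the local Floer cohomology of the valley.
\end{proof}

The product of an orbit of action above $b$ with an orbit of positive action
has action above $b$. So the product on $CF_{>0}$ descends to the quotient
$CF_{(0,b)}$.

\section{Independence of the filling below the plateau}\label{s3}

\begin{proposition}\label{prop:local}
Suppose that all Reeb orbits of $\alpha$ of period at most $30D$ are
non-degenerate and have positive degree. Let $W$ and $W'$ be exact fillings
that induce $\alpha$ and over which $\Psi$ extends. For suitable Floer data,
the following are the same for $W$ and $W'$:
\begin{enumerate}
\item the graded, action-filtered complexes $CF_{(-\infty,b)}(kH)$ for $k=1,2,4$;
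\item the product $CF_{(0,b)}(2H)\otimes CF_{(0,b)}(2H)\to CF_{(0,b)}(4H)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Orbits of action below $b$ lie in $\{r>2\}$, which is common to both
completions. We make them non-degenerate by perturbations supported there, and
we use the same Floer data on $\{r>2\}$ for both fillings. On the plateau we
take the almost complex structure $J_\nu$ independent of the domain. On the
neck $[1,2]\times Y$ it restricts to a fixed compatible complex structure on
$\xi$, and it sends $\partial_r$ to $\phi_\nu(r)R$. Here $R$ is the Reeb field,
and $\phi_\nu>0$ equals $1/r$ near $r=1,2$ and has integral $\nu\in\mathbb N$.
Thus the neck is a piece of the symplectization of length $\nu$, and on it
\begin{equation}\label{eqn:convex}
\lambda\circ J_\nu=r\phi_\nu\,dr .
\end{equation}
As $\nu\to\infty$, the region $\{r>1\}$ converges to a manifold $X$ with a
negative cylindrical end, on which $H$ is constant.

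We choose the data on $\{r>2\}$ generically. Then the Floer solutions with
asymptotic orbits of action below $b$ are regular in both fillings, for all
$\nu$. The same holds in $X$, where we also allow finitely many freely moving
negative punctures at Reeb orbits of period at most $30D$. This is the usual
transversality argument \cite{FHS,BO}. It applies because every such solution
has an end in $\{r>2\}$, where the data may depend on the domain.

Let $u\colon S\to\widehat W$ be a solution counted in (1) or (2), with inputs
$x_i$ and output $y$. So $S$ is a cylinder and $u$ has index $1$, or $S$ is a
pair of pants and $u$ has index $0$. We will show that \emph{for large $\nu$,
the image of every such $u$ lies in $\{r>1\}$}. The same then holds for $W'$.
The two fillings therefore have the same rigid solutions, with the same
linearized operators and hence the same signs, and the proposition follows.

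The equation for $u$ is $(du-X_{\cH})^{0,1}=0$, where $\cH$ is a small
perturbation of $H\otimes\beta$ that equals $6D\beta$ on the plateau. The
$1$-form $\beta$ on $S$ is closed, and it equals $k\,dt$ on an end labelled by
$kH$. On every subsurface $\Sigma\subset S$ the energy satisfies
\begin{equation}\label{eqn:energy}
0\le E(u|_\Sigma)\le\int_\Sigma d(u^*\lambda-u^*\cH)+\eta .
\end{equation}
The error $\eta$ comes from the curvature of the perturbation, and we may
assume $\eta<\min(T/2,\,6D-b)$. Taking $\Sigma=S$ and using the action bounds
of \S\ref{ss:H} gives
\[
E(u)\le\cA(y)-\sum\cA(x_i)+\eta<30D .
\]

\smallskip
\emph{Step 1. For every $\nu$, every non-contractible embedded circle in $S$
meets $u^{-1}\{r\ge2\}$.}
Let $\rho\in(1,2)$ be a regular value of $r\circ u$, and let $\Sigma$ be the
component of $u^{-1}\{r\ge\rho\}$ that contains the output end. Let $w$ be the
sum of the weights $k$ of the input ends that are not in $\Sigma$. Since
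$\beta$ is closed, $\int_{\partial\Sigma}\beta=w$. Since $u$ is holomorphic
near $\partial\Sigma$ and $r\circ u$ decreases in the outward direction,
\eqref{eqn:convex} gives $\int_{\partial\Sigma}u^*\lambda\le0$. By
\eqref{eqn:energy} and Stokes' theorem,
\[
\cA(y)\ \ge\ 6Dw+\sum_{x_i\text{ in }\Sigma}\cA(x_i)-\eta .
\]
Suppose $w\ge1$. Then the sum is empty, or it consists of one input of the pair
of pants, which has positive action. So $\cA(y)\ge6D-\eta>b$, a contradiction.
Hence the connected surface $\Sigma$ contains all the ends of $S$. A
non-contractible embedded circle separates the ends, so it meets $\Sigma$. Now
let $\rho\to2$.

\smallskip
\emph{Step 2. The limit.}
For a regular value $\rho\in(1,2)$, the area of $u$ on $u^{-1}\{r\le\rho\}$ is
at most $E(u)$. So the integral of $u^*\alpha$ over the boundary of this set is
less than $30D$. This bounds the Hofer energy uniformly in $\nu$, and it bounds
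by $30D$ the period of any Reeb orbit appearing in a limit.

Suppose that there are solutions $u_\nu$ meeting $\{r\le1\}$ for arbitrarily
large $\nu$. After passing to a subsequence, they have the same asymptotic
orbits and converge to a building, by SFT and Floer compactness
\cite{BEHWZ,CM}, \cite[\S5]{BO}. We only need its principal part, which is the
limit on $S$ and on the cylinders that break off at the ends of $S$, away from
finitely many bubbling points.

By Step 1, no non-contractible circle escapes down the neck. So the principal
part lies in $X$, and it breaks only along $1$-periodic orbits. By
\eqref{eqn:energy} these orbits have action below $b$, so they are among the
non-degenerate orbits in $\{r>2\}$. No holomorphic bubble lies in $X$, because
by exactness there is no non-constant holomorphic sphere in $X$ with only
negative punctures, or with none. Since $u_\nu$ crosses the whole neck, the
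principal part must then have $m\ge1$ negative punctures. They are asymptotic
to Reeb orbits $\gamma_1,\dots,\gamma_m$ of period at most $30D$.

\smallskip
\emph{Step 3. The index.}
The Fredholm indices of the components of the principal part add up to
\begin{equation}\label{eqn:index}
|y|-\sum_i|x_i|-\sum_{j=1}^m\deg\gamma_j\ <\ |y|-\sum_i|x_i| .
\end{equation}
Because $\Psi$ extends over $W$, the right-hand side is the index of $u_\nu$.
It is $1$ for a cylinder and $0$ for a pair of pants. On the other hand, all
the components are regular. Each cylinder among them has index at least $1$,
since translation acts freely on it, and a pair of pants has index at least
$0$. So the left-hand side of \eqref{eqn:index} is at least $1$ in the first
case and at least $0$ in the second. This is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{s4}

Using Lemma \ref{lem:top}, let
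\[
\iota_k\colon H^*(W,Y)=HF^*_{>0}(kH)\longrightarrow HF^*_{(0,b)}(kH)
\]
be the map that discards the orbits of action above $b$. By the same lemma,
\begin{equation}\label{eqn:mult}
\iota_4(x\cup y)=\iota_2(x)\cdot\iota_2(y).
\end{equation}

\begin{proposition}\label{prop:image}
Suppose that $1\in H^0(W)=HF^0_{\ge0}(H)$ maps to zero in $HF(H)$. Then for
$k=2,4$ the map $\iota_k$ is injective, and its image equals the image of
\[
\partial\colon HF^{*-1}_{(-\infty,0]}(kH)\to HF^*_{(0,b)}(kH).
\]
\end{proposition}

\begin{proof}
Let $z\in HF_{>b}(kH)$, with image $\bar z\in HF_{>0}(kH)=H^*(W,Y)$. All orbits
of $H$ have action above $-5D$, so $HF_{>-5D}(H)=HF(H)$. As $b>5D$, the class
$\bar z\cup1\in HF_{>0}((k+1)H)$ can be computed with the product
\[
HF_{>b}(kH)\otimes HF_{>-5D}(H)\to HF_{>0}((k+1)H).
\]
The class $1$ is zero in the second factor, so $\bar z=\bar z\cup1=0$. By (F1),
$\iota_k$ is injective.

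Next, every class in $HF_{>0}(kH)=H^*(W,Y)$ has the form $x\cup1$, with
$x\in HF_{>0}((k-1)H)$. Its image in $HF(kH)$ is the product of the images of
$x$ and $1$, which is zero. By (F1), the connecting map
$HF^{*-1}_{(-\infty,0]}(kH)\to HF^*_{>0}(kH)$ is onto. Its composite with
$\iota_k$ is the map $\partial$ in the statement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $\alpha_0$ be as in Definition \ref{def:ADC}. Since $SH^*(W')=0$, the unit
vanishes in $SH^{<D_0}(W',\alpha_0)$ for some $D_0$. Choose
$\alpha\le\alpha_0$ as in the definition, with $L=60D_0$, and choose a generic
$D\in(D_0,2D_0)$. Move the boundaries of $W$ and $W'$ in their completions so
that both induce $\alpha$, and define $H$ and $b$ as in \S\ref{ss:H}. By
Proposition \ref{prop:local}, we may identify the Floer groups of $W$ and $W'$
in windows below $b$. By the last sentence of Lemma \ref{lem:top}, this
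identification is the identity on $HF_{\{0\}}(kH)=H^*(Y)$.

We first check that Proposition \ref{prop:image} applies to both fillings. For
$W'$ this follows from (F5). For either filling, (F1) says that the unit
vanishes in $HF(H)$ exactly when $1\in H^0(W)$ is in the image of
$\partial\colon HF^{-1}_{(-\infty,0)}(H)\to HF^0_{\ge0}(H)$. The restriction
$H^0(W)\to H^0(Y)$ is injective, so this holds exactly when $1\in H^0(Y)$ is in
the image of
\[
\partial\colon HF^{-1}_{(-\infty,0)}(H)\to HF^0_{\{0\}}(H).
\]
This last map is the same for $W$ and $W'$. So the unit vanishes for $W$ too.

Write $\iota'_k$ for the maps belonging to $W'$. By Propositions
\ref{prop:local} and \ref{prop:image}, $\iota_2$ and $\iota_2'$ are injective
and have the same image. This gives a graded isomorphism
\[
\Phi=(\iota_2')^{-1}\circ\iota_2\colon H^*(W,Y)\to H^*(W',Y).
\]
Let $x,y\in H^*(W,Y)$ have degrees adding up to $2n$. The coboundary
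$\delta\colon H^{2n-1}(Y)\to H^{2n}(W,Y)$ is onto, so $x\cup y=\delta\theta$
for some $\theta$. The composite $\iota_4\delta$ is the connecting map
$HF_{\{0\}}(4H)\to HF_{(0,b)}(4H)$, so it equals $\iota'_4\delta'$. Together
with \eqref{eqn:mult} and Proposition \ref{prop:local}(2), this gives
\[
\iota_4'(\Phi x\cup\Phi y)=\iota_2(x)\cdot\iota_2(y)=\iota_4(\delta\theta)
=\iota_4'(\delta'\theta).
\]
Since $\iota'_4$ is injective, $\Phi x\cup\Phi y=\delta'\theta$. Therefore
\[
\langle\Phi x\cup\Phi y,[W']\rangle=\langle\theta,[Y]\rangle
=\langle x\cup y,[W]\rangle .
\]
Under Lefschetz duality, $\Phi$ is the required isomorphism
$H_*(W)\to H_*(W')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $c_1(W)$ is torsion, some power $(\det_{\C}TW)^{\otimes N}$ is trivial.
Let $\Psi$ be the restriction to $Y$ of a trivialization. The obstruction to
extending $\Psi$ over $W^{flex}$ lies in
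$H^2(W^{flex},Y)\cong H_{2n-2}(W^{flex})$. This group is zero, because
$W^{flex}$ has no handles of index above $n$ and $2n-2>n$. By Theorem
\ref{thm:flex}, we can apply Theorem \ref{thm:general} with $W'=W^{flex}$.
\end{proof}

\begin{remark}
The same argument determines the integral cohomology ring; compare
\cite{ZhouRing} for results over $\R$. Use the window $[0,b)$ in place of
$(0,b)$. Proposition \ref{prop:local} holds as before, since an input of action
close to $0$ does not affect its estimates. Proposition \ref{prop:image} holds
with $H^*(W)$ in place of $H^*(W,Y)$ and $(-\infty,0)$ in place of
$(-\infty,0]$. We obtain additive isomorphisms
$\Phi_2,\Phi_4\colon H^*(W)\to H^*(W')$ that commute with restriction to $Y$
and satisfy $\Phi_4(x\cup y)=\Phi_2(x)\cup\Phi_2(y)$. Restriction is injective
in degree zero, so $\Phi_2(1)=1$. Taking $y=1$ gives $\Phi_4=\Phi_2$, which is
therefore a ring isomorphism.
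\end{remark}

\begin{thebibliography}{99}

\bibitem{BGZ} K.~Barth, H.~Geiges and K.~Zehmisch, \emph{The diffeomorphism
type of symplectic fillings}, J. Symplectic Geom. 17 (2019), 929--971.

\bibitem{BEE} F.~Bourgeois, T.~Ekholm and Y.~Eliashberg, \emph{Effect of
Legendrian surgery}, Geom. Topol. 16 (2012), 301--389.

\bibitem{BEHWZ} F.~Bourgeois, Y.~Eliashberg, H.~Hofer, K.~Wysocki and
E.~Zehnder, \emph{Compactness results in symplectic field theory}, Geom. Topol.
7 (2003), 799--888.

\bibitem{BO} F.~Bourgeois and A.~Oancea, \emph{An exact sequence for contact-
and symplectic homology}, Invent. Math. 175 (2009), 611--680.

\bibitem{CFO} K.~Cieliebak, U.~Frauenfelder and A.~Oancea, \emph{Rabinowitz
Floer homology and symplectic homology}, Ann. Sci. \'Ec. Norm. Sup\'er. 43
(2010), 957--1015.

\bibitem{CHO} K.~Cieliebak, N.~Hingston and A.~Oancea, \emph{Poincar\'e duality
for loop spaces}, arXiv:2008.13161.

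\bibitem{CM} K.~Cieliebak and K.~Mohnke, \emph{Compactness for punctured
holomorphic curves}, J. Symplectic Geom. 3 (2005), 589--654.

\bibitem{CO} K.~Cieliebak and A.~Oancea, \emph{Symplectic homology and the
Eilenberg--Steenrod axioms}, Algebr. Geom. Topol. 18 (2018), 1953--2130.

\bibitem{EGL} Y.~Eliashberg, S.~Ganatra and O.~Lazarev, manuscript, as cited in
\cite{Zhou} and \cite{ZhouQuotient}.

\bibitem{FHS} A.~Floer, H.~Hofer and D.~Salamon, \emph{Transversality in
elliptic Morse theory for the symplectic action}, Duke Math. J. 80 (1995),
251--292.

\bibitem{GS} V.~Ginzburg and J.~Shon, \emph{On the filtered symplectic homology
of prequantization bundles}, Internat. J. Math. 29 (2018).

\bibitem{Gromov} M.~Gromov, \emph{Pseudo holomorphic curves in symplectic
manifolds}, Invent. Math. 82 (1985), 307--347.

\bibitem{Lazarev} O.~Lazarev, \emph{Contact manifolds with flexible fillings},
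Geom. Funct. Anal. 30 (2020), 188--254.

\bibitem{McDuff} D.~McDuff, \emph{Symplectic manifolds with contact type
boundaries}, Invent. Math. 103 (1991), 651--671.

\bibitem{MS} E.~Murphy and K.~Siegel, \emph{Subflexible symplectic manifolds},
Geom. Topol. 22 (2018), 2367--2401.

\bibitem{OV} A.~Oancea and C.~Viterbo, \emph{On the topology of fillings of
contact manifolds and applications}, Comment. Math. Helv. 87 (2012), 41--69.

\bibitem{PSS} S.~Piunikhin, D.~Salamon and M.~Schwarz, \emph{Symplectic
Floer--Donaldson theory and quantum cohomology}, in: Contact and symplectic
geometry, Cambridge Univ. Press, 1996, 171--200.

\bibitem{Ritter} A.~Ritter, \emph{Topological quantum field theory structure on
symplectic cohomology}, J. Topol. 6 (2013), 391--489.

\bibitem{Uebele} P.~Uebele, \emph{Periodic Reeb flows and products in
symplectic homology}, J. Symplectic Geom. 17 (2019), 1201--1250.

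\bibitem{Viterbo} C.~Viterbo, \emph{Functors and computations in Floer homology
with applications, I}, Geom. Funct. Anal. 9 (1999), 985--1033.

\bibitem{Zhao} M.~Zhao, \emph{Stein domains with exotic contact boundaries},
arXiv:2002.05524.

\bibitem{ZhouVanishing} Z.~Zhou, \emph{Vanishing of symplectic homology and
obstruction to flexible fillability}, Int. Math. Res. Not. (2020), 9717--9729.

\bibitem{ZhouADC} Z.~Zhou, \emph{Symplectic fillings of asymptotically
dynamically convex manifolds I}, J. Topol. 14 (2021), 112--182.

\bibitem{ZhouRing} Z.~Zhou, \emph{On the cohomology ring of symplectic
fillings}, Algebr. Geom. Topol. 23 (2023), 1693--1724.

\bibitem{ZhouQuotient} Z.~Zhou, \emph{On fillings of contact links of quotient
singularities}, arXiv:2208.06086.

\bibitem{Zhou} Z.~Zhou, \emph{On the intersection form of fillings},
arXiv:2208.07018.

\bibitem{ZhouRFH} Z.~Zhou, \emph{Symplectic $\mathbb{CP}^n$ recognition and
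filling rigidity via Rabinowitz Floer homology}, arXiv:2611.23833.

\end{thebibliography}

\end{document}
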